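\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\proof}{\paragraph*{{\it Proof.\/}}}
\newcommand{\qed}{\fbox{\phantom{-}}\bigskip}
\newcommand{\rd}{\partial}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\bt}{\bar{t}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bL}{\bar{L}}
\newcommand{\bA}{\bar{A}}
\newcommand{\bB}{\bar{B}}
\newcommand{\bV}{\bar{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Existence of quasi-classical limit for $q$-analogues\\
of modified KP and Toda hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasi-classical limit of the $q$-analogues of the modified KP and Toda
hierarchies was formulated by Takasaki under the hypothesis that it exists.
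Existence is proved here for all initial data that are analytic near one
point of the lattice coordinate and obey a weak growth condition elsewhere.
Near that point the tau function has no zeros in a polydisc of all time
variables that does not shrink with $\hbar$. For the Toda hierarchy with
nondegenerate data, analyticity is shown to be necessary as well. The
generators of the differential and $q$-difference flows turn out to have
different limits, and the Hamilton-Jacobi and Lax equations of the limit are
corrected accordingly.
\end{abstract}

\section{Introduction}

The quasi-classical limit of the Toda hierarchy \cite{UT84} has mostly been
treated as a formal procedure. Takasaki and Takebe \cite{TT93,TT95} took the
Planck constant $\hbar$ to be the lattice spacing and derived the
dispersionless Toda hierarchy. They later constructed the $\hbar$-expansion
of general solutions as formal power series \cite{TT12}. Takasaki \cite{T04}
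extended the procedure to $q$-analogues of the modified KP (mKP) and Toda
hierarchies, defined by the change of variables of Mironov, Morozov and Vinet
\cite{MMV94} (see also \cite{AHvM98,Iliev98}). There the existence of the
limit is a hypothesis on the solution.

Convergence theorems are available for special reductions and special
solutions. Deift and McLaughlin \cite{DM98} and Bloch, Golse, Paul and Uribe
\cite{BGPU03} treated the real one-dimensional Toda lattice, whose Lax
operator is a Jacobi matrix. Aggarwal and Nicoletti \cite{AN26} recently
studied the hydrodynamic limit of that lattice. Ercolani and McLaughlin
\cite{EM03} established the genus expansion of the one-matrix model, and
Novak \cite{Novak20,Novak22} studied the Harish-Chandra--Itzykson--Zuber
(HCIZ) integral at complex parameters. We know of no earlier result that
tells which initial data of the full two-dimensional hierarchy have a limit.

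In this paper we answer this question for small complex times. The answer is
local in the lattice coordinate $s$. If the initial Lax operators are
analytic near $s=0$ and obey a growth condition elsewhere, then near $s=0$
the solution is bounded in a fixed polydisc of all times, and $\tau$ is
$\exp O(\hbar^{-2})$ without zeros there. Conversely, for nondegenerate data
of the Toda hierarchy, either conclusion forces analyticity (Theorem 1). When
the data converge, so do the Lax operators, the free energy and the phase of
the wave function (Theorem 2). The limit is not quite the one stated in
\cite{T04}. The operators $B_n$ and $C_n$ of that paper do not coincide as
$\hbar\to0$, and we determine the true limit of $C_n$.

Let us make three comments on the method. Firstly, Taylor coefficients of
weight at most $c/\hbar$ see only the analytic part of the data. We estimate
them by formal norms in the manner of Boutet de Monvel and Kr\'ee
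\cite{BK67}; for Cauchy-Kovalevskaya arguments on lattices see
\cite{Hayakawa88,Matthes05}. Secondly, the higher coefficients see distant
sites, where the solution may have poles at times of order $\hbar$. The main
work is to show that this does not affect the solution near $s=0$. A similar
division of Taylor coefficients into two ranges appears in Novak's work. Our
tool for the second range is an approximate Gauss decomposition. Thirdly, no
reality, positivity, periodicity or finite-band assumption is made, and $L$
and $\bL$ need not have a common annulus of convergence.

Section 2 reviews the initial value problem. In Section 3 the $q$-analogue is
introduced and the criterion is stated. Sections 4 and 5 prove its
sufficiency, and Section 6 its necessity. Section 7 deals with the limit and
its Hamilton-Jacobi equations.

\section{Initial value problem of Toda hierarchy}

Let $s=\hbar j$, $j\in\mathbf{Z}$, and $\Lambda=e^{\hbar\rd_s}$. A difference
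operator $\sum a_n\Lambda^n$ is identified with the matrix whose $(j,j+n)$
entry is $a_n(j)$. The Lax operators
\[
  L=\sum_{n\ge0}u_n\Lambda^{1-n}\quad(u_0=1),\qquad
  \bL=\sum_{n\ge0}\bu_n\Lambda^{n-1}
\]
obey the equations
\begin{equation}
  \hbar\rd_{t_k}X=[B_k,X],\qquad \hbar\rd_{\bt_k}X=[\bB_k,X]
  \qquad (X=L,\bL),
  \label{lax}
\end{equation}
where $B_k=(L^k)_{\ge0}$ and $\bB_k=(\bL^k)_{<0}$. Our $\bL$ is the
$\bL^{-1}$ of \cite{TT95}. The mKP hierarchy is the case $\bL=0$. Given
initial values $L_0,\bL_0$, the solution is a formal power series in $t,\bt$.
We give $t_k$ and $\bt_k$ the weight $k$, and write $Y^{(d)}$ for the part of
weight $d$ of a series $Y$.

These equations are local. Give $u_n$ and $\bu_n$ the {\it degree} $n+1$. The
entry $(L^k)_{il}$ is a sum over paths of $k$ steps from $i$ to $l$, each
step going up by at most one, and each term has degree $2k+i-l$. For $l\ge i$
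there are at most $4^k$ paths, all within distance $k$ of both $i$ and $l$.
The same holds for $\bL$ with up and down exchanged. Hence the $k$-th flows
raise the degree of an entry by at most $2k$, and enlarge the interval of
sites it involves by at most $k$ on each side. Thus $u_n^{(d)}(j)$ and
$\bu_n^{(d)}(j)$ are polynomials of degree at most $n+1+2d$ in the initial
entries within distance $n+1+d$ of $j$.

Any given coefficient can therefore be computed after cutting $L_0,\bL_0$
down to finite matrices with indices $-J,\ldots,J$, for $J$ large. The
solution is then given by the familiar Gauss decomposition \cite{UT84,T84}.
Put $\xi(t,\lambda)=\sum t_k\lambda^k$, $A=\xi(t,L_0)$, $\bA=\xi(\bt,\bL_0)$,
and write
\[
  G=e^{A/\hbar}e^{-\bA/\hbar}=V^{-1}\bV,\qquad
  U=Ve^{A/\hbar}=\bV e^{\bA/\hbar},
\]
with $V$ lower unitriangular and $\bV$ upper triangular. Set
\[
  L=UL_0U^{-1}=VL_0V^{-1},\qquad \bL=U\bL_0U^{-1}=\bV\bL_0\bV^{-1}.
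\]
Differentiating the two expressions of $U$ and comparing triangular parts
gives $\hbar\rd_{t_k}U=B_kU$ and $\hbar\rd_{\bt_k}U=\bB_kU$, whence
(\ref{lax}).

Let $P=P_j$ be the projection onto the sites $i<j$, and $Q=1-P$. The tau
function, the free energy and its first difference are
\begin{gather*}
  \tau(j)=\det(PGP)\exp\bigl(-\hbar^{-1}\tr P_0(A-\bA)\bigr),\qquad
  F=\hbar^2\log\tau,\\
  \phi(j)=\hbar^{-1}\bigl(F(j+1)-F(j)\bigr)=\hbar\log\bV_{jj},
\end{gather*}
where the determinant is taken on the range of $P$. This is the tau function
of \cite{UT84} divided by its value at $t=\bt=0$. The equations for $U$ give
\begin{equation}
  \rd_{t_k}\phi(j)=(L^k)_{jj},\qquad \rd_{\bt_k}\phi(j)=-(\bL^k)_{jj}.
  \label{phi}
\end{equation}
Summing over sites and differentiating once more, we find
\begin{equation}
\begin{gathered}
  \rd_{t_k}\rd_{t_m}F=\tr PL^kQL^m,\qquad
  \rd_{\bt_k}\rd_{\bt_m}F=\tr P\bL^kQ\bL^m,\\
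  \rd_{t_k}\rd_{\bt_m}F=-\tr PL^kQ\bL^m .
\end{gathered}
  \label{hess}
\end{equation}
Each trace in (\ref{hess}) is a sum of at most $(k+m)4^{k+m}$ monomials of
degree at most $2(k+m)$, located within distance $k+m$ of $j$. The part of
$F$ linear in the times is $\hbar\tr(P_j-P_0)(A-\bA)$. So $F^{(d)}$ and
$\phi^{(d)}$ are also independent of large $J$, and define series on the
infinite lattice.

With the usual notation $[y]=(y,y^2/2,\ldots)$, the wave function
\begin{equation}
  \Psi(\lambda)=\frac{\tau(j,t-\hbar[\lambda^{-1}],\bt)}{\tau(j,t,\bt)}\,
  \lambda^{s/\hbar}e^{\xi(t,\lambda)/\hbar}
  \label{psi}
\end{equation}
satisfies $\hbar\rd_{t_k}\Psi=B_k\Psi$ and $\hbar\rd_{\bt_k}\Psi=\bB_k\Psi$
\cite{UT84}. In other words, $\Psi=U\Psi|_{t=\bt=0}$.

\section{$q$-analogue and criterion of regularity}

Let $q=e^{-\beta\hbar}$ with $\mathrm{Re}\,\beta>0$. After the rescaling of
variables made in \cite{T04}, the $q$-analogue of a series $Y(t,\bt)$ is
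$Y(t^q,\bt^q)$, where
\begin{equation}
  t_k^q=t_k+\frac{\hbar}{1-q^k}\sum_{nl=k}\frac{x_n^l}{l}
  \label{tq}
\end{equation}
and $\bt^q$ is built from $\bt,\bx$ in the same way. The $q$-shift
$T_n:x_n\to q^nx_n$ changes $t^q$ by $-\hbar\sum_y[y]$, where $y$ runs over
the $n$-th roots of $x_n$. The linear $q$-difference equations of \cite{T04}
read $T_n\Psi=(1-x_nC_n)\Psi$ and $\bar T_n\Psi=(1-\bx_n\bar C_n)\Psi$, so
that
\begin{equation}
  1-x_nC_n=(T_nU)U^{-1},\qquad 1-\bx_n\bar C_n=(\bar T_nU)U^{-1}.
  \label{Cn}
\end{equation}

From now on the initial data may depend on $\hbar$ in any way, and $\hbar$ is
sufficiently small. The letters $K,c,\delta$ stand for positive constants
independent of $\hbar,j,n,d,J$, which may change from line to line. We give
$x_k,\bx_k$ the weight $k$. The polydisc $D_\delta$ is the set where every
variable of weight $k$ has modulus at most $\delta^k$. Three notions are
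needed.

\begin{itemize}
\item The data are {\it tame} if there is $M\ge1$ such that every product
$(L_0)_{i_0i_1}(L_0)_{i_1i_2}\cdots(L_0)_{i_{k-1}i_k}$ of degree $e$ has
modulus at most $e^{M/\hbar}M^{e}$, and the same holds for $\bL_0$. This is
so, in particular, if $|u_n|,|\bu_n|\le M^{n+1}$ on the whole lattice.

\item The data are {\it analytic} (at $s=0$) if there are $\rho,M$ with the
following property. For $n\le\rho/\hbar$, the initial values of $u_n,\bu_n$
at the sites $|s|<\rho$ extend to holomorphic functions on the disc
$|s|<\rho$ that are bounded by $M^{n+1}$.

\item A family of series $Y_n(j)$ is {\it regular} (at $s=0$) if
$|Y_n^{(d)}(j)|\le K^{n+d+1}$ on $D_1$ for all $d$ and all
$|j|,n\le c/\hbar$. By Cauchy's inequality, this is the same as saying that
the series converge on a fixed $D_\delta$ and are bounded there by $K^{n+1}$.
For $L,\bL$ the family is $u_n,\bu_n$. For $F$ and $\phi$ there is no index
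$n$.
\end{itemize}

\begin{lemma}
Regularity of a family, of its $q$-analogue, and of its $q$-analogue
restricted to $t=\bt=0$, are equivalent.
\end{lemma}

\proof
We have $c\hbar\le1-|q|\le|1-q^k|\le k|\beta|\hbar$. The substitution
(\ref{tq}) preserves weights and maps $D_1$ into some $D_K$, so it preserves
regularity. At $t=0$ it is inverted by
\[
  x_k=\frac{1-q^k}{\hbar}\,t_k^q-\sum_{l|k,\ l\ge2}\frac{x_{k/l}^l}{l}.
\]
If $t^q\in D_\delta$ with $\delta$ small, the first term has modulus at most
$1$. Induction gives $|x_k|\le3^{k-1}$, because $1+3^k/12\le3^{k-1}$ for
$k\ge2$. So the image of $D_3$ contains $D_\delta$. \qed

\begin{theorem}
For tame initial data, consider the following conditions.
\begin{itemize}
\item[\rm(a)] The data are analytic.
\item[\rm(b)] The $q$-analogues of $L$ and $\bL$ are regular.
\item[\rm(c)] The restrictions of $L$ and $\bL$ to the $(t_1,\bt_1)$-plane
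are regular.
\item[\rm(d)] The $q$-analogue of $F$ is regular. That is, for $|s|\le c$ the
$q$-deformed tau function is holomorphic and has no zeros on a fixed
$D_\delta$, and its logarithm is $O(\hbar^{-2})$ there.
\end{itemize}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} implies {\rm(c)} and {\rm(d)}.
If the initial value of $\bu_0$ satisfies $|\bu_0|\ge c$ for $|s|\le c$, all
four conditions are equivalent.
\end{theorem}

By Lemma 1 it suffices to prove this in the variables $t,\bt$, which we do in
the next three sections. The condition on $\bu_0$ cannot be dropped, since
$L=\Lambda+u_1(s)$, $\bL=0$ is a stationary solution for any bounded $u_1$.

\begin{corollary}
Let the data be the lattice values of fixed continuous functions with
$|u_n|,|\bu_n|\le M^{n+1}$ on $\mathbf{R}$, and let $\bu_0(0)\ne0$. The
solution is regular if and only if these functions extend holomorphically to
a common disc about $s=0$ with bounds $K^{n+1}$.
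\end{corollary}

\proof
Only necessity needs a word. By Montel's theorem the extensions in (a)
converge along a sequence $\hbar\to0$. By continuity, the limits agree with
the given functions on a real interval. \qed

Thus one coefficient that is $C^\infty$ but not analytic at $s=0$ rules out a
bounded limit on every complex neighbourhood of the initial time.

\section{Taylor coefficients of low weight}

Suppose that the data are analytic. Replace them by their extensions (by zero
for $n>\rho/\hbar$), and replace the lattice spacing in $\Lambda$ and in
(\ref{lax}) by an independent complex parameter $h$. Put $\nu=n+d+1$. By
locality, the choice $h=\hbar$ gives back the true values of
$u_n^{(d)},\bu_n^{(d)}$ when $|s|\le\rho/4$ and $\nu\le\rho/(8\hbar)$.

\begin{lemma}
The coefficients $u_n^{(d)},\bu_n^{(d)}$ are holomorphic in $(s,h)$ for
$|s|\le\rho/4$, $|h|\le\rho/(8\nu)$, and are bounded there by $K^\nu$ for
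$(t,\bt)\in D_1$. At $h=0$ they are the coefficients of the solution of
{\rm(\ref{lax})} with $\hbar^{-1}[\cdot,\cdot]$ replaced by
$\{f,g\}=p\rd_pf\cdot\rd_sg-\rd_sf\cdot p\rd_pg$.
\end{lemma}

\proof
Fix $(t,\bt)\in D_1$. Multiply the initial values of $u_n,\bu_n$, including
$u_0$, by $\epsilon^{n+1}$, and follow the solution along the ray
$(zt,z\bt)$. The four operators $X_1=L$, $X_2=\bL$, $X_3=\xi(t,L)$,
$X_4=\xi(\bt,\bL)$ satisfy the closed system
\[
  \rd_zX_a=h^{-1}\bigl[(X_3)_{\ge0}+(X_4)_{<0},\,X_a\bigr].
\]
Each of them has the form
$X=\sum_{m,e}\sum_{|n|\le e}z^m\epsilon^eX_{men}(s)\Lambda^n$. The commutator
of two terms $f\Lambda^n$ and $g\Lambda^{n'}$, divided by $h$, is
\begin{equation}
  \Bigl(nf(s)\int_0^1g'(s+\theta nh)\,d\theta
   -n'g(s)\int_0^1f'(s+\theta n'h)\,d\theta\Bigr)\Lambda^{n+n'}.
  \label{comm}
\end{equation}
By induction on $m$, the coefficient $X_{men}$ is therefore holomorphic for
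$|s|+e|h|<\rho$. At $h=0$, (\ref{comm}) is the Poisson bracket.

Define the formal norm
\[
  \langle X\rangle=\sum_{m,e,n,k}z^m\epsilon^e\frac{\sigma^k}{k!}
  \sup_{|s|\le\rho/2-e|h|}|\rd_s^kX_{men}(s)|,
\]
the supremum over the empty set being zero. Write $\ll$ for coefficientwise
inequality. A term of order $\epsilon^e$ shifts its right-hand neighbour by
at most $e|h|$, and the shrinking of the discs allows for exactly this. The
Leibniz rule and (\ref{comm}) therefore give
$\langle XY\rangle\ll\langle X\rangle\langle Y\rangle$ and
\[
  \langle h^{-1}[X,Y]\rangle\ll
  \epsilon\rd_\epsilon\langle X\rangle\cdot\rd_\sigma\langle Y\rangle
  +\rd_\sigma\langle X\rangle\cdot\epsilon\rd_\epsilon\langle Y\rangle .
\]
Hence $f=\sum_a\langle X_a\rangle$ satisfies
\[
  \rd_zf\ll2\epsilon\,\rd_\epsilon f\cdot\rd_\sigma f,\qquad
  f|_{z=0}\ll\frac{4g}{1-g},\qquad
  g=\frac{M\epsilon}{(1-M\epsilon)(1-2\sigma/\rho)}.
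\]
By induction on the order in $z$, $f$ is majorized by the solution of the
corresponding problem with equalities. That solution converges by the
Cauchy-Kovalevskaya theorem, and depends only on $M$ and $\rho$. Thus
$|X_{men}(s)|\le K^{m+e}$ for $|s|\le\rho/2-e|h|$.

The part of weight $d$ is extracted by a Fourier average over the rotations
$t_k\to e^{ik\theta}t_k$, $\bt_k\to e^{ik\theta}\bt_k$, so it obeys the same
bound. In $u_n^{(d)}$ and $\bu_n^{(d)}$ only $m\le d$ and $e\le2\nu$ occur.
Setting $z=\epsilon=1$ completes the proof. \qed

In particular, analytic data satisfy
\begin{equation}
  |u_n^{(d)}(j)|,\ |\bu_n^{(d)}(j)|\le K^{n+d+1}\ \text{ on }D_1
  \qquad(|j|\le c/\hbar,\ n+d\le c/\hbar).
  \label{low}
\end{equation}

Such a bound is inherited by local polynomials. If $Y$ is a sum of at most
$K^k$ monomials of degree at most $2k$, then $|Y^{(d)}|\le K^{k+d}$ as long
as all the factors involved are covered by (\ref{low}). Indeed, each monomial
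is majorized by $K^{2k}(1-Kw)^{-2k}$, where $w$ counts the weight. This
applies to the entries of $B_k,\bB_k$ and to the right-hand sides of
(\ref{phi}) and (\ref{hess}). Integrating along the ray $(zt,z\bt)$, and
noting that the linear part of $F$ is $\hbar$ times a sum of $|j|$ local
terms, we obtain
\begin{equation}
  |F^{(d)}(j)|,\ |\phi^{(d)}(j)|\le K^d
  \qquad(|j|,\,d\le c/(4\hbar)),
  \label{lowF}
\end{equation}
with the same $c$ as in (\ref{low}).

\section{Taylor coefficients of high weight}

The following lemma removes the restriction on $d$. It uses no further
information on the data near $s=0$.

\begin{lemma}
If tame data satisfy {\rm(\ref{low})}, then $L$, $\bL$, $F$ and $\phi$ are
regular.
\end{lemma}

\proof
Let $N=\lfloor c/(8\hbar)\rfloor$, with $c$ as in (\ref{low}). We work with
finite matrices, $J$ being large; no constant will depend on $J$. Fix
$(t,\bt)\in D_1$ and replace $t_k,\bt_k$ by $w^kt_k,w^k\bt_k$. We shall prove
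the following crude estimate.

\medskip\noindent
$(*)$ {\it For $|i|,|l|,|j|\le2N$, the series $L_{il}$, $\bL_{il}$, $F(j)$
converge in a fixed disc $|w|\le\delta$ and are bounded there by
$e^{K/\hbar}$.}
\medskip

This suffices. For $d>N$, Cauchy's inequality bounds the coefficient of $w^d$
by $e^{K/\hbar}\delta^{-d}$, which is at most the $d$-th power of a constant
because $d\ge c/(8\hbar)$. The same then holds for $\phi$. The range $d\le N$
is covered by (\ref{low}) and (\ref{lowF}). Finally let $J\to\infty$ in each
coefficient.

\medskip\noindent{\it Step 1: norms.}
Let $R=2M$, fix $j$ with $|j|\le2N$, and put
\[
  \|X\|_\pm=\max_i\sum_l|X_{il}|R^{\pm(l-i)},\qquad
  \|X\|=\max_i\sum_l|X_{il}|R^{|l-j|-|i-j|}.
\]
These norms are submultiplicative. Directly from the definitions,
\begin{equation}
\begin{gathered}
  \|XQ\|\le\|X\|_+,\qquad \|XP\|\le\|X\|_-,\\
  \|QX\|_+\le\|X\|,\qquad \|PX\|_-\le\|X\|,
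\end{gathered}
  \label{norms}
\end{equation}
and so $\|X\|\le\|X\|_++\|X\|_-$. Summing over paths and using tameness, we
find
\begin{equation}
  \|L_0^k\|_+,\ \|\bL_0^k\|_-\le e^{M/\hbar}(2MR)^k .
  \label{powers}
\end{equation}
Expanding the exponentials in powers of $L_0$ and $\bL_0$ then gives
$\|e^{\pm A/\hbar}\|_+\le e^{K/\hbar}$ and
$\|e^{\pm\bA/\hbar}\|_-\le e^{K/\hbar}$ on a fixed disc in $w$.

\medskip\noindent{\it Step 2: approximate evolution.}
The formal series $U$ satisfies
\[
  \hbar w\rd_wU=HU,\qquad
  H=\sum_kkw^k(t_kB_k+\bt_k\bB_k)=\sum_{d\ge1}w^dH_d .
\]
The entries $(H_d)_{il}$ vanish for $|i-l|>d$. They are bounded by $K^d$ when
$d\le N$ and $|i|\le4N$, by the remark on local polynomials. Let $\chi$ be
the projection onto $|i|\le4N$, and define $\tilde U$ by
\[
  \hbar w\rd_w\tilde U=\Bigl(\sum_{d=1}^Nw^d\chi H_d\Bigr)\tilde U,
  \qquad\tilde U(0)=1 .
\]
This is a linear equation with polynomial coefficients. On a fixed disc,
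Gronwall's inequality bounds $\tilde U$ and $\tilde U^{-1}$ by $e^{K/\hbar}$
in all three norms. The coefficients of $w^d$ in $U$ and $\tilde U$ have
bandwidth $d$. By induction on $d$, their $i$-th rows agree when $d\le N$ and
$|i|+d\le4N$.

Put $V_1=\tilde Ue^{-A/\hbar}$ and $V_2=\tilde Ue^{-\bA/\hbar}$. We claim
that
\begin{equation}
  PV_1Q=O(w^{N+1}),\qquad QV_2P=O(w^{N+1}).
  \label{almost}
\end{equation}
Let $i<j\le l$. The entry $(V_1)_{il}$ is $O(w^{l-i})$, which settles the
case $i<j-N$. Otherwise $|i|\le3N$, and the $i$-th row of $V_1$ agrees with
that of $V=Ue^{-A/\hbar}$ modulo $w^{N+1}$. But $V_{il}=0$. The second
relation follows in the same way from the triangularity of $\bV$.

\medskip\noindent{\it Step 3: invertibility.}
Consider
\[
  Z=e^{-A/\hbar}Q+e^{-\bA/\hbar}P=e^{-A/\hbar}(Q+GP),\qquad
  E=QV_1^{-1}Q+PV_2^{-1}P .
\]
By (\ref{norms}), $\|Z\|$ and $\|E\|$ are at most $e^{K/\hbar}$ on a fixed
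disc $|w|\le\delta_0$. Since $\tilde UZ=V_1Q+V_2P$, we have the identity
\[
  E\tilde UZ-1=(PV_2^{-1}-QV_1^{-1})(PV_1Q-QV_2P).
\]
The left-hand side is bounded by $e^{K/\hbar}$, and the right-hand side is
$O(w^{N+1})$ by (\ref{almost}). The Schwarz lemma yields
\[
  \|E\tilde UZ-1\|\le e^{K/\hbar}(|w|/\delta_0)^{N+1}.
\]
As $N+1\ge c/(8\hbar)$, this is at most $1/2$ on a smaller fixed disc
$|w|\le\delta$. There $Z$ is invertible, and $\|Z^{-1}\|\le e^{K/\hbar}$.
Since $\det Z=e^{-\tr A/\hbar}\det(PGP)$, the tau function has no zeros in
this disc.

\medskip\noindent{\it Step 4: proof of $(*)$.}
The $j$-th row of $UZ=VQ+\bV P$ is the $j$-th unit vector. So the $j$-th rows
of $U$ and $Z^{-1}$ coincide, and
\[
  |U_{ja}|\le e^{K/\hbar}R^{-|a-j|}\qquad(|j|\le2N,\ |w|\le\delta).
\]
To treat $U^{-1}$, use the reflection $X^\vee_{il}=X_{-l,-i}$. It reverses
products, maps each diagonal to itself, and preserves tameness. Hence
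$(U^{-1})^\vee$ is the matrix $U$ of the data $L_0^\vee,\bL_0^\vee$ at the
times $(-t,-\bt)$. The reflected solution satisfies (\ref{low}) for
$|j|\le5N$, $n+d\le N$, which is all that Step 2 used. Therefore, after
shrinking $\delta$ if necessary,
$|(U^{-1})_{bl}|\le e^{K/\hbar}R^{-|b-l|}$ for $|l|\le2N$. The $(a,b)$
entries of $L_0$ and $\bL_0$ are at most $e^{M/\hbar}M^{|a-b|+2}$. Thus the
$(i,l)$ entries of $UL_0U^{-1}$ and $U\bL_0U^{-1}$ are at most
$e^{K/\hbar}M^{|i-l|}$. This proves $(*)$ for $L$ and $\bL$.

For $F$, let a prime denote $w\rd_w$. Differentiate $\log\det Z$, and use
$e^{-A/\hbar}Q=ZQ$ and $e^{-\bA/\hbar}P=ZP$. The result is
\begin{align*}
  \hbar^{-1}F'(j)={}&\tr(P_j-P_0)(A'-\bA')\\
  &-\tr\bigl(QZ^{-1}e^{-A/\hbar}PA'Q\bigr)
   -\tr\bigl(PZ^{-1}e^{-\bA/\hbar}Q\bA'P\bigr).
\end{align*}
The first trace has at most $2N$ terms. The matrix $PL_0^kQ$ has at most
$k^2$ nonzero entries, so $|\tr(XPL_0^kQ)|\le k^2\|X\|_+\|L_0^k\|_+$, and
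similarly for $Q\bL_0^kP$. By (\ref{norms}) and (\ref{powers}), all three
traces are at most $e^{K/\hbar}$. \qed

Lemmas 2 and 3 show that (a) implies (b). Condition (b) contains both (c) and
(\ref{low}), so it implies (d) as well. Notice that for all tame data, those
of the mKP hierarchy included, the finitely many inequalities (\ref{low}) are
necessary and sufficient for (b).

\section{Necessity of analyticity}

In this section $|\bu_0|\ge c$ initially for $|s|\le c$. The idea is that the
first two flows can then be read as an evolution in $s$.

\begin{lemma}
Condition {\rm(c)} implies {\rm(a)}.
\end{lemma}

\proof
Choose $N=\lfloor c/\hbar\rfloor$ so that both hypotheses hold for
$|j|,n\le N$. On a smaller bidisc, $b=1/\bu_0$ is bounded as well. Write
$\rd=\rd_{t_1}$, $\bar\rd=\rd_{\bt_1}$ and
$\Delta f(j)=\hbar^{-1}(f(j+1)-f(j))$. The coefficients of the equations
$\hbar\rd\bL=[\Lambda+u_1,\bL]$ and $\hbar\bar\rd L=[\bu_0\Lambda^{-1},L]$
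give first
\[
  \Delta\bu_0(j)=-\bar\rd u_1(j),\qquad
  \Delta u_1(j)=b(j+1)\,\rd\bu_0(j+1),
\]
and then, for $n\ge1$,
\begin{align*}
  \Delta b(j)&=b(j)b(j+1)\,\bar\rd u_1(j),\\
  \Delta\bu_n(j)&=\rd\bu_{n+1}(j)
    +\bu_{n+1}(j)\sum_{i=1}^nb(j+i)\,\rd\bu_0(j+i),\\
  \Delta u_n(j)&=-b(j+1)\Bigl(\bar\rd u_{n+1}(j+1)
    +u_n(j+1)\sum_{i=0}^{n-2}\bar\rd u_1(j-i)\Bigr).
\end{align*}
We use the equation for $\bu_0$ and the last three equations. Say that
$u_n,\bu_n$ have index $n$ and that $b$ has index $0$. In the equation for a
field of index $n$ at the site $j$, every factor has an index $n'$ and a site
$j'$ with
\begin{equation}
  |j'-j|+n'\le n+2 .
  \label{reach}
\end{equation}

Let $|f|_l$ be the sum of the moduli of the Taylor coefficients of total
order $l$ in $(t_1,\bt_1)$. For a field $f$ of index $n=n(f)\le N$, put
\[
  m_f=\sum_{k,l}\frac{\sigma^k\theta^l}{k!}
      \max_{|j|\le N-n-2k}|\Delta^kf(j)|_l,\qquad
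  m=\sum_f(re^\theta)^{n(f)}m_f .
\]
An empty maximum is zero, and $r<1$ is a small constant. By (c),
$m|_{\sigma=0}$ is majorized by a convergent series in $\theta$ that does not
depend on $\hbar$.

Apply $\Delta^k$ to the equations, using the rule
\[
  \Delta^k(fg)(j)=\sum_i\binom{k}{i}\Delta^if(j)\,\Delta^{k-i}g(j+i).
\]
A factor that receives $i$ differences is moved by at most $k-i$ sites. If
$|j|\le N-n-2(k+1)$, it then lies by (\ref{reach}) at a site of modulus at
most $N-n'-k-i\le N-n'-2i$, which is inside its own window. So
$\rd_\sigma m_f$ is majorized by the right-hand side of the equation for $f$,
with the fields replaced by their series $m_{f'}$, with $\rd,\bar\rd$
replaced by $\rd_\theta$, and with all signs positive.

Now multiply by $(re^\theta)^n$ and sum. Raising the index by one costs a
factor $r^{-1}$. The factor $n$ coming from the sums over $i$ is absorbed by
$\rd_\theta(re^\theta)^n=n(re^\theta)^n$. We obtain
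\[
  \rd_\sigma m\ll K(1+m)^2(1+\rd_\theta m)^2 .
\]
By the Cauchy-Kovalevskaya theorem, $m$ has a convergent majorant independent
of $\hbar$. In particular the initial data satisfy
\[
  |\Delta^kf(j)|\le K^{n+k+1}k!\qquad(|j|\le N-n-2k).
\]

Let $N'=\lfloor\kappa N\rfloor$ with a constant $\kappa\le1/6$, and let
$n\le N'$. Newton's polynomial
\[
  \sum_{k=0}^{2N'}\frac{\Delta^kf(-N')}{k!}
  \prod_{i=0}^{k-1}\bigl(s+(N'-i)\hbar\bigr)
\]
interpolates $f$ at the sites $|j|\le N'$. On the disc $|s|\le N'\hbar$ it is
bounded by $K^{n+1}\sum_k(2KN'\hbar)^k$. This is at most $2K^{n+1}$ if
$\kappa$ is small. Since $N'\hbar$ is bounded below, (a) follows. \qed

\begin{lemma}
Condition {\rm(d)} implies {\rm(b)}.
\end{lemma}

\proof
By (\ref{hess}), $\bu_0=-\rd_{t_1}\rd_{\bt_1}F$. On a smaller polydisc,
$\bu_0$ therefore differs from its initial value by at most half the modulus
of that value. The relation $\bL=\bV\bL_0\bV^{-1}$ gives
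\[
  \phi(j)-\phi(j-1)=\hbar\log\frac{\bu_0(j)}{\bu_0(j)|_{t=\bt=0}}=O(\hbar).
\]
The average of $\phi$ over $|j|\le c/\hbar$ is bounded because $F$ is. Hence
$\phi$ is bounded, and $F(j')-F(j)=O(\hbar|j'-j|)$.

Consider the function
\[
  \Theta_{jj'}(y)=
  \frac{\tau(j,t-\hbar[y])\,\tau(j',t+\hbar[y])}{\tau(j,t)\,\tau(j',t)},
\]
and let $\bar\Theta_{jj'}$ be the same expression with the shifts made in
$\bt$. The quantity $\hbar^2\log\Theta_{jj'}$ is a second difference of
$F(j)$ plus a first difference of $F(j')-F(j)$, both with step $\hbar[y]$.
Cauchy's inequality gives $|\log\Theta_{jj'}|\le K(1+|j-j'|)$ for
$|y|\le\delta$ on a smaller polydisc, and likewise for $\bar\Theta$.
Regularity of $L$ and $\bL$ thus follows from the identities, for $n\ge1$,
\begin{equation}
\begin{gathered}
  u_n(j)=\text{coefficient of $y^n$ in }\Theta_{j,\,j+2-n},\\
  \bu_n(j)\prod_{i=1}^{n-1}\bu_0(j+i)
   =\text{coefficient of $y^n$ in }\bar\Theta_{j+1,\,j+n-1}.
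\end{gathered}
  \label{recover}
\end{equation}

These are a form of the bilinear identity of \cite{UT84}. For completeness we
check them for finite matrices. Let $\mathcal{D}_I$ be the principal minor of
$1-yL$ on a set $I$ of sites, and let $\mathcal{D}$ be the full determinant.
The shift $t\to t\mp\hbar[y]$ turns $G$ into $V^{-1}(1-yL)^{\pm1}\bV$. With
$l=j+1-n$, Jacobi's formula for the minors of an inverse gives
\[
  \Theta_{j,l+1}=\mathcal{D}_{\{i<j\}}\mathcal{D}_{\{i>l\}}/\mathcal{D}.
\]
Expand $\log\mathcal{D}_I$ over closed paths in $I$. Then
$\log(\Theta_{j,l+1}/\mathcal{D}_{\{l<i<j\}})$ is the sum over closed paths
that visit both a site $\le l$ and a site $\ge j$. The shortest of these
climbs from $l$ to $j$ and returns in one step, and it contributes
$y^nu_n(j)$. Since $\mathcal{D}_{\{l<i<j\}}$ is a polynomial of degree less
than $n$ with constant term $1$, the first identity follows.

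The shift $\bt\to\bt\pm\hbar[y]$ turns $G$ into $V^{-1}(1-y\bL)^{\pm1}\bV$.
The same argument applies, and the shortest path now jumps from $j$ to
$j+n-1$ and descends step by step. This gives the second identity. \qed

The proof of Theorem 1 is complete.

\section{Limit and corrected Hamilton-Jacobi equations}

We now return to the $q$-analogue and let $\hbar\to0$. The symbol $p$
replaces $\Lambda$ in the limit. Let $\cL,\bar\cL,\cB_n,\bar\cB_n,\cC_n,
\bar\cC_n$ denote the limits of the corresponding operators, and $F^0$ the
limit of $F$.

\begin{theorem}
Let the data be tame and analytic, and suppose that the extension of each
$u_n,\bu_n$ converges locally uniformly as $\hbar\to0$. Then the following
hold for $|s|\le c$ and $(t,\bt,x,\bx)\in D_\delta$.

{\rm(i)} The function $F$, and each coefficient of $L,\bL,B_n,\bB_n,C_n,
\bar C_n$, converge uniformly to holomorphic functions. The limits depend
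only on the limit of the data near $s=0$, and
\begin{equation}
\begin{split}
  \log(1-x_n\cC_n)&=\bigl(\log(1-x_n\cL^n)\bigr)_{\ge0},\\
  \log(1-\bx_n\bar\cC_n)&=\bigl(\log(1-\bx_n\bar\cL^n)\bigr)_{<0}.
\end{split}
  \label{limC}
\end{equation}

{\rm(ii)} For $\mathcal{X}=\cL,\bar\cL$,
\begin{equation}
  \rd_{t_n}\mathcal{X}=\{\cB_n,\mathcal{X}\},\qquad
  x_n\rd_{x_n}\mathcal{X}
   =-\frac1{n\beta}\{\log(1-x_n\cC_n),\mathcal{X}\},
  \label{dlax}
\end{equation}
and the same equations hold with bars on $t_n,x_n,\cB_n,\cC_n$.

{\rm(iii)} On a fixed annulus in $\lambda$, $\hbar\log\Psi$ converges
uniformly to
\[
  S=s\log\lambda+\xi(t,\lambda)
   +\sum_n\frac{\mathrm{Li}_2(x_n\lambda^n)}{n\beta}
   -\sum_k\frac{\lambda^{-k}}{k}\rd_{t_k}F^0 .
\]
This function satisfies
\begin{equation}
  \rd_{t_n}S=\cB_n(e^{\rd_sS}),\qquad
  \exp(-n\beta x_n\rd_{x_n}S)=1-x_n\cC_n(e^{\rd_sS}),
  \label{hj}
\end{equation}
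and the same equations with bars on $t_n,x_n,\cB_n,\cC_n$.

{\rm(iv)} Suppose that the extensions do not depend on $\hbar$. Let $Y$ be
$u_n$ or $\bu_n$, or (with $n=0$) the free energy minus its part linear in
$t^q,\bt^q$. There are holomorphic functions $Y_g$ such that, for all $m$,
\[
  \Bigl|Y-\sum_{g<m}\hbar^gY_g\Bigr|\le K^{n+m+1}\,m!\,\hbar^m .
\]
\end{theorem}

\proof
The recursion in the proof of Lemma 2 is continuous in $h$ and in the data.
So each $u_n^{(d)},\bu_n^{(d)}$ converges to its value at $h=0$ for the
limiting data. By (\ref{phi}) and (\ref{hess}) the same is true of
$\phi^{(d)}$ and $F^{(d)}$, the linear part of $F$ being a Riemann sum. Lemma
3 allows us to sum over $d$. The limits are holomorphic by the case $h=0$ of
Lemma 2, and they solve the dispersionless hierarchy in $t,\bt$. Also
$\phi\to\rd_sF^0$, since $F$ is a Riemann sum of $\phi$. The substitution
(\ref{tq}) tends to $t_k+(\beta k)^{-1}\sum_{nl=k}x_n^l/l$. In the limit,
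therefore,
\begin{equation}
  x_n\rd_{x_n}=\frac1{n\beta}\sum_{l\ge1}\frac{x_n^l}{l}\rd_{t_{nl}}.
  \label{vector}
\end{equation}

To find the limit of $C_n$, consider a single shift. The two expressions of
$U$ give
\[
  \Gamma_y:=U(t-\hbar[y])U^{-1}
  =V(t-\hbar[y])V^{-1}(1-yL)=\bV(t-\hbar[y])\bV^{-1}.
\]
The last expression is upper triangular. The middle one is $-y\Lambda$ plus
nonpositive powers of $\Lambda$. Hence
\begin{equation}
  \Gamma_y=a(y)-y\Lambda,\qquad
  a(y)=\exp\frac{\phi(t-\hbar[y])-\phi(t)}{\hbar}.
  \label{miwa}
\end{equation}
Since $\phi$ converges uniformly on a polydisc, $a(y)$ converges uniformly
for small $y$ to a function $a^0(y)$. The operator $\Gamma_y(1-yL)^{-1}$ is
lower unitriangular. Taking the limit at each order in $y$, we get
$(a^0-yp)(1-y\cL)^{-1}=1+O(p^{-1})$, and so
\[
  \log(a^0-yp)=\bigl(\log(1-y\cL)\bigr)_{\ge0}.
\]
By (\ref{Cn}), $1-x_nC_n$ is the product of the $n$ operators $\Gamma_y$ with
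$y^n=x_n$, taken at times that differ by $O(\hbar)$. So it converges, and
summing the last identity over these $y$ gives the first line of
(\ref{limC}). Division by $x_n$ is harmless by the maximum principle.

In the same way, the shift of $\bt$ gives
\[
  \bar\Gamma_y=1-y\bu_0\,
  \exp\Bigl(\frac{\phi(\bt-\hbar[y])-\phi(\bt)}{\hbar}\Bigr)\Lambda^{-1},
\]
and $\bar\Gamma_y(1-y\bL)^{-1}$ is upper triangular. This yields the second
line of (\ref{limC}) and proves (i). Part (ii) follows from (\ref{vector})
and (\ref{limC}).

For (iii), take the annulus so large that $[\lambda^{-1}]$ lies well inside
the polydisc of convergence. Then take $\delta$ so small that
$\xi(t^q,\lambda)$ converges uniformly. Formula (\ref{psi}) gives
$\hbar\log\Psi\to S$. Moreover
$\Psi(j+1)/\Psi(j)=\lambda a(\lambda^{-1})\to e^{\rd_sS}$. Cauchy's
inequality gives $\hbar\rd_{t_n}\Psi/\Psi\to\rd_{t_n}S$ and
$T_n\Psi/\Psi\to\exp(-n\beta x_n\rd_{x_n}S)$, and likewise for the barred
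variables. Dividing the linear equations by $\Psi$ and passing to the limit,
we obtain (\ref{hj}).

For (iv), note that $h/(1-e^{-k\beta h})$ is holomorphic and bounded for
$|h|\le c/k$. By Lemma 2 and (\ref{hess}), the $q$-analogue of $Y^{(d)}$ is
thus holomorphic in $|h|\le c/\nu$ and bounded there by $K^\nu$. Its $g$-th
Taylor coefficient in $h$ is at most $K^\nu(\nu/c)^g$. The remainder after
$m$ terms at $h=\hbar$ is then at most $3K^\nu(2\nu\hbar/c)^m$. For
$2\nu\hbar\le c$ this is Cauchy's estimate. For $2\nu\hbar>c$ we bound the
function by Lemma 3 and the Taylor polynomial term by term. Now use
$\nu^m\le m!\,e^\nu$, multiply by $\delta^d$, and sum over $d$. \qed

Equations (\ref{dlax}) and (\ref{hj}) are stated in \cite{T04} with $\cB_n$
in place of $\cC_n$, on the ground that the two limits are equal. They are
not equal in general. Expanding (\ref{limC}) gives
\[
  \cC_n=\cB_n+\frac{x_n}{2}(\cB_{2n}-\cB_n^2)+O(x_n^2),\qquad
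  \cC_1=\cB_1+x_1u_2^0+O(x_1^2),
\]
where $u_2^0$ is the limit of $u_2$. The reason is that the dressing operator
$W$ of \cite{T04} has the form $\exp O(\hbar^{-1})$, so a shift of order
$\hbar$ changes it by a factor that does not tend to $1$.

An exact example is the stationary solution $L=\Lambda+\gamma\Lambda^{-1}$,
$\bL=0$, with constant $\gamma\neq0$. Here (\ref{phi}) and (\ref{miwa}) give
$a(y)=(1+\sqrt{1-4\gamma y^2})/2$. Thus, for every $\hbar$,
\[
  B_1=\Lambda,\qquad
  C_1=\Lambda+\frac{1-\sqrt{1-4\gamma x_1^2}}{2x_1}.
\]
The difference also affects the Lax equations. The two generators of the
$x_1$-flow differ by $x_1^2u_2^0/\beta+O(x_1^3)$, and its bracket with $\cL$
is nonzero as soon as $u_2^0$ depends on $s$.

\section{Conclusion}

We have replaced the hypothesis of \cite{T04} by a condition on the initial
data. Among tame data, local analyticity is sufficient for both hierarchies,
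and it is necessary for the nondegenerate Toda hierarchy. The logarithmic
generators found in \cite{T04} survive, but with the projection applied after
the logarithm. Our results concern small complex times, and we have not tried
to find the largest polydisc. For the mKP hierarchy the exact criterion we
have is (\ref{low}); a more explicit description of its regular data remains
open.

We close with an example from random partitions. For $L_0=\Lambda$ and
$\bL_0=r(s)\Lambda^{-1}$, the Cauchy-Binet formula gives the hypergeometric
tau function \cite{OS01}
\[
  \tau=\sum_\mu s_\mu(t/\hbar)\,s_\mu(-\bt/\hbar)
  \prod_{(a,b)\in\mu}r\bigl(s+(b-a)\hbar\bigr).
\]
Let $r$ be bounded and continuous, with $r(0)\ne0$. By Theorem 1 and its
corollary, this sum (or its $q$-analogue) satisfies condition (d) exactly
when $r$ is analytic at $0$. The weight $r=1/(1+s)$, set to zero for
$s\le-1$, is unbounded but tame for $\hbar=1/N$, since $N^k/k!\le e^N$. It
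gives the HCIZ integral studied in \cite{Novak20,Novak22}. Some global
condition is indispensable: for $r=e^s$ and $t_1\bt_1<0$, with the other
times zero, all terms are positive and the one-row partitions alone make the
sum diverge.

\end{document}
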